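\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarka}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mollified disc multipliers: a short proof]{A short proof of the sharp $L^4$ bound for mollified disc multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Carbery and Seeger that the disc multiplier, mollified at scale $\delta$, has norm comparable to $\log\frac1\delta$ on $L^4(\mathbb R^2)$.
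\end{abstract}

\maketitle

\section{Introduction}

Write $\cF f(\xi)=\widehat f(\xi)=\int f(y)e^{-i\inn y\xi}dy$, and let $\|m\|_{M_p}$ be the norm of the operator $f\mapsto\cF^{-1}[m\widehat f\,]$ on $L^p$. This norm does not change when $m$ is dilated.

By C.~Fefferman's theorem \cite{Fball}, the indicator of the unit disc $D\subset\R^2$ has infinite $M_p$ norm for $p\ne2$. One can measure this failure by smoothing the jump at the circle. Let $\eta\in L^1(\R)$ be supported in $[-\frac12,\frac12]$, with $\int\eta=1$. For $0<\delta\le\frac12$ put $\eta_\delta(s)=\delta^{-1}\eta(s/\delta)$. The \emph{mollified disc multiplier} is
\begin{equation}\label{eq:h}
h_\delta(\xi)=(\one_{[-1,1]}*\eta_\delta)(|\xi|)=\int\one_D\Big(\frac{\xi}{1+s}\Big)\eta_\delta(s)\,ds .
\end{equation}
It equals $1$ for $|\xi|\le1-\frac\delta2$ and vanishes for $|\xi|\ge1+\frac\delta2$.

The exponent $p=4$ is the endpoint in the theorem of Carleson and Sj\"olin \cite{CSj}. C\'ordoba \cite{Cor} showed that a smooth radial bump on an annulus of radius $1$ and width $2^{-j}$ has $M_4$ norm $O(j^{1/4})$. For smooth $\eta$ this gives $\|h_\delta\|_{M_4}\lc(\log\frac1\delta)^{5/4}$. For the related multiplier of a regular $N$-gon, the bound $O((\log N)^{4|1/p-1/2|})$ was obtained in \cite{ADHPR} for $\frac43<p<4$. Recently Carbery and Seeger found the exact order of $\|h_\delta\|_{M_4}$.

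\begin{thm}[{\cite[Theorem 1.1 and \S3.1]{CS}}]\label{thm:main}
Suppose that $\eta\in L^\infty$, or more generally that $\eta\in L^q$ for some $q>\frac43$. Then, with $C$ depending only on $\eta$,
\[
C^{-1}\log\tfrac1\delta\le\|h_\delta\|_{M_4(\R^2)}\le C\log\tfrac1\delta,\qquad 0<\delta\le\tfrac12 .
\]
\end{thm}

The purpose of this note is to give a simpler proof of both inequalities. As in \cite{CS}, the upper bound comes from an estimate for sums of annular multipliers. We need, and prove, only its smooth case.

\begin{thm}\label{thm:sum}
Let $\cU$ be a bounded subset of $C^2(\R)$ whose members are supported in $[\frac18,\frac12]$. For $j\ge1$ let $\omega_j\in\cU$ and
$\widehat{T_jf}(\xi)=\omega_j(2^j(1-|\xi|))\widehat f(\xi)$.
Then for $n\ge0$ and $N\ge1$,
\[
\Big\|\sum_{n<j\le n+N}T_j\Big\|_{L^4\to L^4}\le C_{\cU}\,(n+N)^{1/4}N^{3/4}.
\]
\end{thm}

The main idea is to treat the two factors of $(T_jf)^2$ differently. We show that, for frequencies in a fixed quadrant,
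\begin{equation}\label{eq:idea}
\|T_jf\cdot T_jg\|_2^2\lc j\,\|f\|_\infty^2\,\|T_jg\|_2^2 .
\end{equation}
The reason is that the mean of $|T_jf|^2$ over any line segment of length $2^j$ is $O(j\|f\|_\infty^2)$, which follows from Plancherel's theorem. The right side of \eqref{eq:idea} can be summed in $j$ by orthogonality. The left side is symmetric in $f$ and $g$, so the resulting bound on $L^\infty\times L^2$ also holds on $L^2\times L^\infty$, and hence on $L^4\times L^4$.

In comparison, the proof in \cite{CS}, which builds on \cite{See}, sorts pairs of sectors by their distance, subdivides the sectors again for each distance, and applies biorthogonality a second time. It then uses Carleson's $L^\infty$ bound for equally spaced square functions and interpolation of Sobolev spaces. None of these steps occurs here, and no Kakeya or Nikodym maximal estimate takes their place.

The lower bound in \cite{CS} rests on the explicit kernel of the disc multiplier on radial functions, following Kenig and Tomas \cite{KT}, and on an estimate for the error caused by mollification. We also use a radial test function, but its spectrum avoids the annulus where $h_\delta$ passes from $1$ to $0$. The action of $h_\delta$ is then known exactly, and neither computation is needed.

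\begin{remarka}
Several ingredients are borrowed. The statement of Proposition~\ref{prop:vector}, its use through H\"older's inequality, and the idea of capturing the orthogonality in $j$ at an $L^2$ endpoint are due to Carbery and Seeger \cite{CS}. Lemma~\ref{lem:product} uses Fefferman's observation on sums of arcs \cite{F73} and the familiar local constancy of a sectorial piece, as in \cite{Cor}. The closest precedent for our use of segments is the work of Bennett and Nakamura \cite{BN}, inspired by \cite{PV}. They proved logarithmic bounds for line integrals of $|\widehat{g\,d\sigma}|^2$, and noted that these would give the planar restriction theorem if combined with a Mizohata--Takeuchi inequality. Lemma~\ref{lem:segment} is an analogue of their bound for multipliers, and Lemma~\ref{lem:product} is an inequality of Mizohata--Takeuchi type for a special class of weights.
\end{remarka}

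\subsubsection*{Notation}
The constants implicit in $\lc$, $\gc$ and $O(\cdot)$ may depend on $\eta$, $q$, $\cU$, the dimension and fixed cutoff functions, but on nothing else. The spectrum of a function is the support of its Fourier transform.

\section{Lower bounds}\label{sec:lower}

In this section we only need $\eta\in L^1$, and the dimension makes no difference. So we regard $h_\delta$ as a radial function on $\R^d$, $d\ge2$, and prove
\begin{equation}\label{eq:lower}
\|h_\delta\|_{M_p(\R^d)}\gc\log\tfrac1\delta,\qquad p=\tfrac{2d}{d-1}.
\end{equation}
Since $\|h_\delta\|_{M_p}\ge\|h_\delta\|_\infty\ge1$, we may take $\delta$ small.

Let $B(|x|)$ be the mean of $e^{i\inn x\theta}$ over $\theta\in S^{d-1}$. Then $B(r)=c_dr^{1-d/2}J_{d/2-1}(r)$ and $B'(r)=-c_dr^{1-d/2}J_{d/2}(r)$. Bessel's equation and the standard asymptotics \cite[Ch.~IV, \S3]{SW} give
\begin{gather}
B''(r)+B(r)=-(d-1)\frac{B'(r)}r,\qquad \frac{|B'(r)|}{r}\lc(1+r)^{-1-d/p},\label{eq:B1}\\
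\int_{|x|\le\rho}|B(|x|)|^p\,dx\gc\log\rho\qquad(\rho\ge2).\label{eq:B2}
\end{gather}
Fix a Schwartz function $\phi$ with $\phi(0)=2$ and spectrum in $\{|\xi|\le\frac12\}$. Define Schwartz functions $f_\pm$ by
\[
f_\pm(x)=\phi(\delta x)F_\pm(|x|),\qquad F_\pm(r)=\int_\delta^{\sqrt\delta}B((1\pm t)r)\,\frac{dt}t .
\]
The difference $f_--f_+$ is a radial version of Fej\'er's classical example of a bounded trigonometric polynomial with a large partial sum.

The spectrum of $\phi(\delta x)B(\rho|x|)$ lies within $\delta/2$ of the sphere of radius $\rho$. Thus $h_\delta=1$ on the spectrum of $f_-$ and $h_\delta=0$ on that of $f_+$. Consequently
\[
\cF^{-1}\big[h_\delta\,\cF(f_--f_+)\big]=f_-,
\]
and \eqref{eq:lower} follows from the next lemma.

\begin{lem}
For small $\delta$,
\[
\|f_+-f_-\|_p\lc(\log\tfrac1\delta)^{1/p},\qquad \|f_-\|_p\gc(\log\tfrac1\delta)^{1+1/p}.
\]
\end{lem}

\begin{proof}
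Fix $r>0$ and let $y(s)=B(r+s)-B(r-s)$ for $0\le s\le r/2$. Then $y(0)=0$ and $y'(0)=2B'(r)$, so
\[
y(s)=2B'(r)\sin s+\int_0^s\sin(s-\sigma)\,(y''+y)(\sigma)\,d\sigma .
\]
By \eqref{eq:B1} we have $|y''+y|\lc(1+r)^{-1-d/p}$. Hence
\[
y(tr)=2B'(r)\sin(tr)+O\big(t(1+r)^{-d/p}\big),\qquad 0\le t\le\tfrac12 .
\]
Integrate against $dt/t$. The integrals $\int_a^b\sin(tr)\,dt/t$ are uniformly bounded, so $|F_+(r)-F_-(r)|\lc(1+r)^{-d/p}$. This gives the first estimate.

Also by \eqref{eq:B1}, $|B((1-t)r)-B(r)|\lc t\,r^{1-d/p}$ for $0\le t\le\frac12$. Therefore
\[
F_-(|x|)=\tfrac12\log\tfrac1\delta\cdot B(|x|)+O\big(\delta^{1/2}|x|^{1-d/p}\big).
\]
On the ball $|x|\le\delta^{-1/2}$ the error term has $L^p$ norm $O(1)$, and $|\phi(\delta x)|\ge1$. The second estimate now follows from \eqref{eq:B2}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{From Theorem \ref{thm:sum} to Theorem \ref{thm:main}}\label{sec:appl}
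As $\eta$ has compact support, we may assume that $\frac43<q\le2$. Put $\eps=\frac34-\frac1q>0$. Choose a nonnegative $\chi\in C_c^\infty((\frac18,\frac12))$ with $\sum_{j\in\mathbb Z}\chi(2^js)=1$ for $s>0$. Off the unit circle we have $\one_D=\sum_{j\ge0}m_j$, where $m_0\in C^\infty_c$ and $m_j(\xi)=\chi(2^j(1-|\xi|))$ for $j\ge1$. By \eqref{eq:h} and dominated convergence,
\[
h_\delta=\sum_{j\ge0}a_j,\qquad a_j(\xi)=\int m_j\Big(\frac\xi{1+s}\Big)\eta_\delta(s)\,ds .
\]
Minkowski's inequality, dilation invariance and Theorem~\ref{thm:sum} give
\begin{equation}\label{eq:head}
\Big\|\sum_{j=0}^Na_j\Big\|_{M_4}\le\|\eta\|_1\Big\|\sum_{j=0}^Nm_j\Big\|_{M_4}\lc N .
\end{equation}

A crude bound suffices for the other terms. For $j\ge1$, differentiation under the integral sign shows that
\[
|a_j(\xi)|+2^{-2j}|\Delta a_j(\xi)|\lc k_j(|\xi|-1),\qquad k_j=|\eta_\delta|*\one_{[-2^{-j},2^{-j}]} .
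\]
Here $k_j$ is supported in $[-\frac34,\frac34]$. Since $\|\eta_\delta\|_q\lc\delta^{-1}$, Young's inequality yields
\[
\|k_j\|_\infty\lc\delta^{-1}2^{-j(1-1/q)},\qquad \|k_j\|_2\lc\delta^{-1}2^{-j(3/2-1/q)} .
\]
By Cauchy--Schwarz and Plancherel,
\[
\|\cF^{-1}a_j\|_1\lc2^j\big\|(1+2^{-2j}|x|^2)\cF^{-1}a_j\big\|_2\lc2^j\|k_j\|_2 .
\]
The Riesz--Thorin theorem now gives
\[
\|a_j\|_{M_4}\le\|a_j\|_\infty^{1/2}\|\cF^{-1}a_j\|_1^{1/2}\lc\delta^{-1}2^{-\eps j}.
\]
Together with \eqref{eq:head} this shows that $\|h_\delta\|_{M_4}\lc N+\delta^{-1}2^{-\eps N}$. The choice $N=\lceil\eps^{-1}\log_2\frac1\delta\rceil$ proves the upper bound in Theorem~\ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:sum}}
By H\"older's inequality,
\[
\Big\|\sum_{n<j\le n+N}T_jf\Big\|_4\le N^{3/4}\Big(\sum_{j=1}^{n+N}\|T_jf\|_4^4\Big)^{1/4},
\]
so it is enough to prove the following.

\begin{prop}\label{prop:vector}
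For $N\ge1$ and $f\in L^4(\R^2)$,
\[
\sum_{j=1}^N\|T_jf\|_4^4\lc N\|f\|_4^4 .
\]
\end{prop}

We use two lemmas. For $R\ge2$ let $A_R=\{\xi:1-R^{-1}\le|\xi|\le1\}$. For a continuous function $u$ on $\R^2$ let
\[
X_R(u)=\sup_{x\in\R^2,\ |e|=1}\ \frac1R\int_0^R|u(x+te)|^2\,dt .
\]

\begin{lem}\label{lem:segment}
If $j\ge1$ and $f\in L^2\cap L^\infty$, then $X_{2^j}(T_jf)\lc j\,\|f\|_\infty^2$.
\end{lem}

\begin{lem}\label{lem:product}
Let $\Sigma$ be the intersection of $A_R$ with a closed sector of angle $\pi/2$ and vertex $0$. If $u,v\in L^2$ have spectrum in $\Sigma$, then
\[
\|uv\|_2^2\lc X_R(u)\,\|v\|_2^2 .
\]
\end{lem}

\subsubsection{Proof of Proposition \ref{prop:vector}}
By a fixed partition of unity on $\{\frac12\le|\xi|\le1\}$, we may replace $T_j$ by $S_j=T_jP$, where $P$ has a $C_c^\infty$ multiplier supported in a sector of angle $\pi/2$. The operator $P$ is bounded on $L^\infty$, and the multipliers of the $S_j$ are uniformly bounded and have boundedly overlapping supports. So for $f,g\in L^2\cap L^\infty$ the two lemmas give
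\begin{equation}\label{eq:bilinear}
\sum_{j=1}^N\|S_jf\cdot S_jg\|_2^2\lc\sum_{j=1}^Nj\,\|Pf\|_\infty^2\|S_jg\|_2^2\lc N\|f\|_\infty^2\|g\|_2^2 .
\end{equation}

We conclude as in the proof of the Riesz--Thorin theorem. By density we may assume that $f$ is an integrable simple function. Let $f_z=f|f|^z$, with $f_z=0$ where $f=0$, and put
\[
\Phi(z)=\big(S_jf_z\cdot S_jf_{-z}\big)_{j=1}^N\in\ell^2(L^2).
\]
This function is entire, even, and bounded on the strip $|\operatorname{Re}z|\le1$. If $\operatorname{Re}z=-1$, then $|f_z|\le1$ and $|f_{-z}|=|f|^2$, so $\|\Phi(z)\|^2\lc N\|f\|_4^4$ by \eqref{eq:bilinear}. Since $\Phi$ is even, the same bound holds for $\operatorname{Re}z=1$. By the three lines theorem it holds at $z=0$, and $\|\Phi(0)\|^2=\sum_{j=1}^N\|S_jf\|_4^4$. \qed

\subsubsection{Proof of Lemma \ref{lem:segment}}
Let $R=2^j$. We begin with a weighted $L^2$ estimate. Suppose that $b\in C^1(\R^2)$ satisfies
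\begin{equation}\label{eq:b}
\operatorname{supp}b\subset A_R,\qquad|b(\xi)|\lc1,\qquad|\partial_2b(\xi)|\lc1+R|\xi_2| .
\end{equation}
We claim that if $\gamma\in L^2(\R)$ and $\widehat F(\xi)=b(\xi)\gamma(\xi_1)$, then
\begin{equation}\label{eq:weighted}
\int(1+|y_2|)\,|F(y)|^2\,dy\lc\|\gamma\|_2^2 .
\end{equation}
Indeed, for fixed $\xi_1$ the function $\beta=b(\xi_1,\cdot)$ is supported in a set $\{\sigma\le|\xi_2|\le\tau\}$ with $0\le\sigma\le\tau\le1$ and $\tau^2-\sigma^2\le2/R$. By Cauchy--Schwarz and Plancherel on the line,
\begin{align*}
\int(1+|y_2|)\,|\cF^{-1}\beta(y_2)|^2\,dy_2&\lc\|\beta\|_2\big(\|\beta\|_2+\|\beta'\|_2\big)\\
&\lc(\tau-\sigma)(1+R\tau)\le3 .
\end{align*}
Multiply by $|\gamma(\xi_1)|^2$, integrate in $\xi_1$, and use Plancherel in the first variable. This proves \eqref{eq:weighted}.

Now let $m(\xi)=\omega_j(R(1-|\xi|))$ and $K=\cF^{-1}m$. As $T_j$ commutes with translations and rotations, it suffices to consider the segment $[0,R]\times\{0\}$. Let $g\in L^2(\R)$ be supported in $[0,R]$, with $\|g\|_2=1$. Since $K$ is even,
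\[
\int T_jf(t,0)\,g(t)\,dt=\int f(y)G(y)\,dy,\qquad G(y)=\int K(y_1-t,y_2)\,g(t)\,dt .
\]
By duality, the lemma will follow once we show that $\|G\|_1^2\lc R\log R$.

We have $\widehat G(\xi)=m(\xi)\widehat g(\xi_1)$. Hence the Fourier transform of each of $G$, $R^{-1}y_1G$ and $R^{-1}y_2G$ is, up to a factor $i$, a sum of at most two terms $b(\xi)\gamma(\xi_1)$ with
\[
b\in\{m,\ R^{-1}\partial_1m,\ R^{-1}\partial_2m\},\qquad\gamma\in\{\widehat g,\ R^{-1}\widehat g\,'\}.
\]
These $b$ satisfy \eqref{eq:b}, because $R^{-1}\partial_km=-\omega_j'(R(1-|\xi|))\,\xi_k/|\xi|$ and $\partial_2|\xi|=\xi_2/|\xi|$. Also $\|\gamma\|_2\lc1$, because $g$ is supported in $[0,R]$. Thus \eqref{eq:weighted} gives
\[
\int W|G|^2\lc1,\qquad\text{where }W(y)=(1+|y_2|)(1+R^{-2}|y|^2).
\]
As in Bernstein's theorem on absolute convergence, we finish with Cauchy--Schwarz:
\[
\|G\|_1^2\lc\int\frac{dy}{W(y)}=\pi R\int\frac{dy_2}{(1+|y_2|)(1+R^{-2}y_2^2)^{1/2}}\lc R\log R .
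\]
This proves the lemma. \qed

\subsubsection{Proof of Lemma \ref{lem:product}}
Cut $\Sigma$ along rays into disjoint pieces $\Sigma_\nu$ of angle between $\frac12R^{-1/2}$ and $R^{-1/2}$. Let $\widehat{v_\nu}=\one_{\Sigma_\nu}\widehat v$. The function $u$ is not decomposed.

The sets $\Sigma+\Sigma_\nu$ have bounded overlap. To see this, fix $\zeta$ and suppose that $\zeta=\xi+\xi'$ with $\xi,\xi'\in\Sigma$. Then $|\zeta|\ge\frac12$ because $\inn\xi{\xi'}\ge0$, and $w=\xi-\xi'$ satisfies
\begin{align*}
\inn w\zeta&=|\xi|^2-|\xi'|^2=O(R^{-1}),\\
|w|^2&=2|\xi|^2+2|\xi'|^2-|\zeta|^2=4-|\zeta|^2+O(R^{-1}).
\end{align*}
So the component of $w$ along $\zeta$ is $O(R^{-1})$, and the perpendicular component is $\pm(4-|\zeta|^2)^{1/2}+O(R^{-1/2})$. Thus $\xi'=\frac12(\zeta-w)$ lies within $O(R^{-1/2})$ of one of two points determined by $\zeta$. Only $O(1)$ of the $\Sigma_\nu$ contain such a $\xi'$, as claimed. Since $\widehat{uv_\nu}$ vanishes outside $\Sigma+\Sigma_\nu$, Plancherel's theorem gives
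\begin{equation}\label{eq:orth}
\|uv\|_2^2\lc\sum_\nu\|uv_\nu\|_2^2 .
\end{equation}

Fix $\nu$ and a unit vector $e\in\Sigma_\nu$. Then $|\inn\xi e-1|\le2/R$ for $\xi\in\Sigma_\nu$. Let $\psi$ be a fixed Schwartz function on $\R$ with $\widehat\psi=1$ on $[-2,2]$. Taking Fourier transforms shows that
\[
v_\nu(x)=\int v_\nu(x-Rte)\,e^{iRt}\psi(t)\,dt .
\]
By Cauchy--Schwarz and Fubini,
\[
\|uv_\nu\|_2^2\lc\int|v_\nu(x)|^2\int|u(x+Rte)|^2\,|\psi(t)|\,dt\,dx\lc X_R(u)\,\|v_\nu\|_2^2 ,
\]
where in the last step we split the $t$-axis into unit intervals and used the decay of $\psi$. Insert this in \eqref{eq:orth} and use $\sum_\nu\|v_\nu\|_2^2=\|v\|_2^2$. \qed

\medskip
This completes the proofs of Theorems \ref{thm:sum} and \ref{thm:main}.

\section{Concluding remarks}

\subsection{Bochner--Riesz multipliers}
The case $N=1$ of Theorem~\ref{thm:sum} is C\'ordoba's estimate, so the argument above also proves the Carleson--Sj\"olin theorem on $L^4$. It gives the quantitative form
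\[
\|(1-|\xi|^2)_+^\alpha\|_{M_4}\lc\alpha^{-1},\qquad0<\alpha<\tfrac12,
\]
by the deduction in \cite[\S3.1]{CS}. Namely, for $j\ge1$ the piece $(1-|\xi|^2)_+^\alpha m_j(\xi)$ has profile $2^{-j\alpha}\chi(s)s^\alpha(2-2^{-j}s)^\alpha$, whose $C^2$ norm is $O(2^{-j\alpha})$. With $N=\lceil1/\alpha\rceil$, the block $kN<j\le(k+1)N$ therefore contributes $O(2^{-k}(k+1)^{1/4}N)$, and one sums over $k\ge0$.

\subsection{Regularity of the profiles}
Carbery and Seeger prove Theorem~\ref{thm:sum} for the larger class of profiles bounded in the Sobolev space $L^4_a$, $a>\frac12$, and this is how they treat rough $\eta$. We have not reproved that version of the auxiliary theorem. It is not needed for Theorem~\ref{thm:main}, since the averaging of dilates in \S\ref{sec:appl} reaches the same range $q>\frac43$.

\end{document}
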